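\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfn}[1]{\textbf{\textit{#1}}}
\newcommand{\Eff}{\mathit{Eff}}
\newcommand{\Asm}{\mathit{Asm}}
\newcommand{\PAsm}{\mathit{PAsm}}
\newcommand{\Sub}{\mathrm{Sub}_{\Eff}}
\newcommand{\Sts}{\mathrm{Sts}_{\Asm}}
\newcommand{\PG}{\mathbb{P}\Gamma}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\TCT}{\mathsf{TCT}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lab}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}

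\begin{document}

\title{Labels, Quotient Completions, and Church's Thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maietti, Pasquali and Rosolini presented the effective topos and the
quasitopos of assemblies as elementary quotient completions of two
doctrines on partitioned assemblies, and deduced which forms of
Church's Thesis each satisfies. We prove these results directly. Both
presentations come from one elementary lemma on labelled sets, without
universal properties, exact completions or a characterization by
projectives. Church's Thesis comes from two equations between arrows of
partitioned assemblies. As a consequence, its type-theoretic form holds
in every first-order doctrine on that category and in the completion of
every such doctrine.
\end{abstract}

\maketitle

\section*{Introduction}

With the effective topos $\Eff$, Hyland \cite{Hyl} turned Kleene's
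realizability \cite{Kle} into a model of higher-order logic. That model
satisfies Church's Thesis $\CT$: every total relation on the natural
numbers contains a recursive function. Inside $\Eff$ lie the category
$\Asm$ of assemblies and the smaller category $\PAsm$ of partitioned
assemblies \cite{CFS}. The strong subobjects of $\Asm$ obey classical
logic, which rules out $\CT$. It does not rule out the Type-theoretic
Church's Thesis $\TCT$, which speaks only of the elements of a function
type.

Maietti, Pasquali and Rosolini \cite{MPR} accounted for this difference
by means of the elementary quotient completion of \cite{MRa,MRb}. Their
main results, Theorem~4.3 and Corollary~4.9 of that paper among them,
are the following.
\begin{enumerate}
\item The doctrine $\Sts$ of strong subobjects of $\Asm$ is the
completion of the doctrine $\PG$ of subsets on $\PAsm$.
\item The doctrine $\Sub$ of subobjects of $\Eff$ is the completion of
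the doctrine $\Psi$ of variations on $\PAsm$.
\item All four doctrines satisfy $\TCT$. The doctrines $\Psi$ and
$\Sub$ also satisfy $\CT$ and the Axiom of Choice on partitioned
assemblies. The doctrines $\PG$ and $\Sts$ satisfy neither $\CT$ nor
the Axiom of Unique Choice on the natural numbers.
\item In $\Psi$ and in $\Sub$, arithmetic is interpreted by Kleene's
realizability.
\end{enumerate}

In \cite{MPR}, (1) is obtained from the universal property of the
completion and from the description of the regular projectives of
$\Asm$ in \cite{Car}. For (2) one takes the theorem of Robinson and
Rosolini \cite{RR} that $\Eff$ is the exact completion of $\PAsm$, and
then identifies the subobjects of an exact completion. The proof of (3)
uses a comprehension adjunction between $\PG$ and $\Psi$, Skolem
arrows, the exponentials of a completion, and several transfer
theorems. Later work offers other general routes to (1) and (2).
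Completions are characterized by projective covers in \cite{MPRq}, and
Dagnino and Pasquali \cite[Corollary~3.8 and Example~3.9]{DP} prove
such a characterization and apply it to assemblies. Maietti and Trotta
\cite{MT} treat exact completions through existential completions.

We prove (1)--(4) without any of that theory, starting from the
original definition of $\Eff$. There are two simplifications.
\begin{enumerate}
\item[(i)] Realizability predicates are the same thing as functions out
of partitioned assemblies, and entailment is factorization. This gives
(1) in a few lines. It also shows that an object of the completion of
$\Psi$ already \emph{is} an object of $\Eff$, and that its descent data
\emph{are} its subobjects. So there is no characterization theorem to
prove, and no quotients whose universality, stability or effectiveness
must be checked.
\item[(ii)] The witnesses for $\TCT$ are arrows of $\PAsm$, and their
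correctness is expressed by equations. Equations hold in every doctrine
on $\PAsm$, so nothing has to be carried from $\PG$ to $\Psi$. The
argument applies to every family of functions $Z\times\NN\to\NN$, so no
exponential has to be computed.
\end{enumerate}

The ingredients are old, and the contribution is the shorter way
through them. The set of pairs and the use of choice in
Lemma~\ref{labels} are those of \cite{RR,Car}, and they appear also in
\cite[Example~3.9]{DP}. That lemma is the concrete content of Hofstra's
observation \cite{Hof} that realizability predicates arise by freely
adding existential quantifiers, see also \cite{MT}. Deriving the axiom
of choice from the rule, with the hypothesis as a parameter, is
familiar from type theory \cite{Mai}, and so are parametric forms of
Church's Thesis \cite{For}. For $\Eff$ itself, Church's Thesis,
countable choice and (4) are due to Hyland \cite{Hyl}.

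Section~\ref{recap} fixes the definitions and lists the facts that we
quote. Section~\ref{lc} contains the lemma on labels. We prove (1) and
(2) in section~\ref{two}, (3) in section~\ref{church}, and (4) in
section~\ref{kleene}. We work in ZFC.

\section{Doctrines and realizability: a short reminder}\label{recap}

A \dfn{doctrine} is a contravariant functor $P$ from a category with
finite products, its \dfn{base}, to inf-semilattices. We write
$\alpha(a)\vdash\beta(a)$ for the order of $P(A)$, and we write
reindexing as substitution. The doctrine is \dfn{first-order} if it
takes values in Heyting algebras and has equality predicates $\delta_A$
and quantifiers along projections which commute with substitution.
Many-sorted intuitionistic predicate logic is then sound for $P$. An
\dfn{equivalence} of doctrines is an equivalence of the bases together
with a natural isomorphism of the fibres. It preserves equality,
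connectives and quantifiers, since these are defined by adjunctions.

The \dfn{elementary quotient completion} of $P$ is the following
doctrine $\widehat P$ on a category $\Q_P$. An object is a pair
$(A,\rho)$ where $\rho\in P(A\times A)$ is reflexive, symmetric and
transitive. An arrow $[f]\colon(A,\rho)\to(B,\sigma)$ is represented by
an arrow $f\colon A\to B$ with $\rho(a,a')\vdash\sigma(fa,fa')$, and
$[f]=[g]$ when $\vdash\sigma(fa,ga)$. The fibre $\widehat P(A,\rho)$
consists of the \dfn{descent data}, the $\alpha\in P(A)$ with
$\alpha(a)\wedge\rho(a,a')\vdash\alpha(a')$. Order and reindexing are
those of $P$, and products in $\Q_P$ are formed componentwise. Note
that $\widehat P(A,\delta_A)=P(A)$, and that every $f\colon A\to B$
represents an arrow $(A,\delta_A)\to(B,\sigma)$. We need one
observation from \cite{MRa}.

\begin{lem}\label{logic}
If $P$ is first-order, so is $\widehat P$. Its connectives and
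quantifiers are those of $P$, and the equality on $(A,\rho)$ is $\rho$.
\end{lem}

\begin{proof}
Descent data are closed under the connectives; for implication use
symmetry. They are closed under both quantifiers, by reflexivity in the
quantified variable. So the adjunctions of $P$ restrict to
$\widehat P$. The rules of equality ask that $\rho$ be reflexive and
that descent data respect it, and both hold by definition.
\end{proof}

Let $\varphi_t$ be the $t$-th partial recursive function, and let
$\pair{n,m}$ be a recursive pairing. A \dfn{predicate} on a set $X$
assigns a set $\alpha(x)\subseteq\N$ to each $x\in X$. We write
$\alpha\le\beta$, or $\alpha(x)\le\beta(x)$, if there is a single $t$
such that, for all $x$ and all $n\in\alpha(x)$, the value
$\varphi_t(n)$ is defined and lies in $\beta(x)$. We write $\equiv$
when $\le$ holds both ways. Predicates modulo $\equiv$ form a
first-order doctrine $\K$ on sets \cite{HJP}. In it
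$\alpha\wedge\beta$ consists of coded pairs, $\alpha\vee\beta$ is the
tagged union, $\alpha\Rightarrow\beta$ consists of the indices which
map $\alpha(x)$ into $\beta(x)$, and $\exists$ and $\forall$ are union
and intersection. The symbol $\le$ always refers to $\K$.

An \dfn{assembly} is a set $X$ with a predicate $E_X$ whose values are
non-empty. An arrow of $\Asm$ is a function $f$ with
$E_X(x)\le E_Y(fx)$, and a number $t$ witnessing this \dfn{tracks} $f$.
An assembly $A$ is \dfn{partitioned} if each $E_A(a)$ is a singleton
$\{|a|\}$; we call $|a|$ the \dfn{label} of $a$. Binary products and
pullbacks in the full subcategory $\PAsm$ are those of sets, with
$|(a,b)|=\pair{|a|,|b|}$. The object $\NN$ is $\N$ with $|n|=n$.

The doctrine $\PG$ on $\PAsm$ takes $A$ to its powerset, and its logic
is the ordinary logic of subsets. The doctrine $\Psi$ of
\dfn{variations} takes $A$ to the poset reflection of $\PAsm/A$, and it
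reindexes by pullback. In $\Psi$, equality is the diagonal, $\exists$
is composition with a projection, and $[u]$ is the top element exactly
when $u$ has a section.

An object of $\Eff$ is a set $X$ with a symmetric and transitive
$\rho\in\K(X\times X)$. An arrow $(X,\rho)\to(Y,\sigma)$ is a
\dfn{functional relation}, that is, an $F\in\K(X\times Y)$ which is
\begin{align*}
&\text{strict:}&&F(x,y)\le\rho(x,x)\wedge\sigma(y,y),\\
&\text{extensional:}&&F(x,y)\wedge\rho(x,x')\le F(x',y),\quad
 F(x,y)\wedge\sigma(y,y')\le F(x,y'),\\
&\text{single-valued:}&&F(x,y)\wedge F(x,y')\le\sigma(y,y'),\\
&\text{total:}&&\rho(x,x)\le\exists y\,F(x,y).
\end{align*}
Arrows compose as relations, and the identity of $(X,\rho)$ is $\rho$.
A partitioned assembly $A$ is regarded as the object of $\Eff$ whose
relation is $\{|a|\}$ at $(a,a)$ and is empty off the diagonal.

Besides elementary recursion theory, we quote only the following basic
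descriptions, for which see \cite{HJP,Hyl,vO}.
\begin{enumerate}
\item[(a)] The strong subobjects of an assembly are its subsets, with
$E$ restricted. They pull back by inverse image.
\item[(b)] The subobjects of $(X,\rho)$ in $\Eff$ are the
$\alpha\in\K(X)$ with $\alpha(x)\le\rho(x,x)$ and
$\alpha(x)\wedge\rho(x,x')\le\alpha(x')$, ordered by $\le$. The
pullback of $\beta$ along $F$ is $\exists y\,(F(x,y)\wedge\beta(y))$.
\item[(c)] $\Eff$ is a topos, $\Asm$ is cartesian closed, and $\PAsm$
is weakly cartesian closed. In each of them $\NN$ is the natural number
object.
\end{enumerate}
Item (c) serves only to give the statements of sections~\ref{church}
and~\ref{kleene} their usual meaning.

\section{Labels and choice}\label{lc}

Let $u\colon A\to X$ be any function from a partitioned assembly to a
set. The labels in its fibres form a predicate on $X$,
\[\lab u(x):=\{\,|a| : u(a)=x\,\}.\]

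\begin{lem}\label{labels}
\textup{(i)} Every predicate on a set $X$ is of the form $\lab u$.

\noindent\textup{(ii)} For $u\colon A\to X$ and $v\colon B\to X$, one
has $\lab u\le\lab v$ if and only if $u=vf$ for some arrow
$f\colon A\to B$ of $\PAsm$.
\end{lem}

\begin{proof}
(i) Given $\alpha$, take the set of pairs $(x,n)$ with $n\in\alpha(x)$,
label $(x,n)$ by $n$, and let $u$ be the first projection.

(ii) A number $t$ witnesses $\lab u\le\lab v$ exactly when for every
$a$ there is a $b$ with $v(b)=u(a)$ and $|b|=\varphi_t(|a|)$. By the
axiom of choice, this says that $t$ tracks a function $f$ with $vf=u$.
\end{proof}

\begin{prop}\label{psi}
The map $[u]\mapsto\lab u$ is an isomorphism from $\Psi(A)$ onto
$\{\alpha\in\K(A):\alpha\le E_A\}$. It turns reindexing along
$f\colon C\to A$ into $\alpha\mapsto E_C(c)\wedge\alpha(fc)$. The
doctrine $\Psi$ is first-order: $\bot,\wedge,\vee,\exists$ are those of
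$\K$, while truth, implication and universal quantification are
\[E_A,\qquad E_A\wedge(\alpha\Rightarrow\beta),\qquad
E_A(a)\wedge\forall b\,(E_B(b)\Rightarrow\alpha(a,b)).\]
\end{prop}

\begin{proof}
A function $u$ into $A$ is tracked exactly when $\lab u\le E_A$, so the
isomorphism is Lemma~\ref{labels}. The formula for reindexing lists the
labels in a pullback. The connectives are those of a principal downset
in a Heyting algebra. For $\gamma\le E_A$ and
$\alpha\le E_{A\times B}$, the adjunctions for the quantifiers read
\begin{align*}
\alpha(a,b)\le\gamma(a)\wedge E_B(b)
 &\iff\exists b\,\alpha(a,b)\le\gamma(a),\\
\gamma(a)\wedge E_B(b)\le\alpha(a,b)
 &\iff\gamma(a)\le E_A(a)\wedge\forall b\,(E_B(b)\Rightarrow\alpha(a,b)),
\end{align*}
and these hold in $\K$. All the operations commute with reindexing,
because those of $\K$ do and $E_C(c)\le E_A(fc)$.
\end{proof}

From now on we identify a variation with its predicate.

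\begin{lem}[Rule of Choice]\label{rc}
Let $R\in\Psi(A\times B)$. If\/ $\vdash\exists b\,R(a,b)$, then
$\vdash R(a,fa)$ for some arrow $f\colon A\to B$.
\end{lem}

\begin{proof}
Write $R=[\langle u,v\rangle]$. The hypothesis says that $u$ has a
section $s$. For $f:=vs$, the arrow $\langle\id_A,f\rangle$ factors
through $\langle u,v\rangle$, which is the conclusion.
\end{proof}

\section{The two completions on partitioned assemblies}\label{two}

\begin{thm}\label{asm}
The doctrine $\Sts$ is equivalent to $\widehat{\PG}$.
\end{thm}

\begin{proof}
An object of $\Q_{\PG}$ is a partitioned assembly $A$ with an ordinary
equivalence relation $\sim$. Let $q\colon A\to A/{\sim}$ be the
quotient function, and let $J(A,\sim)$ be the assembly
$(A/{\sim},\lab q)$.

An arrow $(A,\sim)\to(A',\sim')$ of $\Q_{\PG}$ amounts to a function
$g$ between the quotient sets such that $gq=q'f$ for some arrow $f$ of
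$\PAsm$. By Lemma~\ref{labels}(ii), this condition is
$\lab{gq}\le\lab{q'}$. That inequality says that some $\varphi_t$ sends
each $|a|$ into $\lab{q'}(gqa)$, in other words that $g$ is an arrow
$J(A,\sim)\to J(A',\sim')$. So $J$ is a full and faithful functor.

By Lemma~\ref{labels}(i), any assembly $X$ has $E_X=\lab u$ for some
$u\colon A\to X$. This $u$ is onto because no $E_X(x)$ is empty, so
$X\cong J(A,\ker u)$.

Finally, the descent data on $(A,\sim)$ are the unions of equivalence
classes. They correspond to the subsets of $A/{\sim}$, which by (a) are
the strong subobjects of $J(A,\sim)$. On both sides reindexing is
inverse image.
\end{proof}

For the second completion we use the usual graph of a function
\cite{HJP}. Given objects $(X,\rho)$ and $(Y,\sigma)$ of $\Eff$, call a
function $f\colon X\to Y$ \dfn{compatible} if
$\rho(x,x')\le\sigma(fx,fx')$. Its \dfn{graph}
\[G_f(x,y):=\rho(x,x)\wedge\sigma(fx,y)\]
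is a functional relation: it is total with $y=fx$, and the other
conditions follow from compatibility, symmetry and transitivity. If a
predicate $\beta$, possibly with further variables, satisfies
$\beta(y)\wedge\sigma(y,y')\le\beta(y')$, then
\begin{equation}\label{graph}
\exists y\,(G_f(x,y)\wedge\beta(y))\equiv\rho(x,x)\wedge\beta(fx).
\end{equation}
Taking $G_g(y,z)$ for $\beta(y)$ gives $G_g\circ G_f\equiv G_{gf}$, and
clearly $G_{\id}\equiv\rho$.

\begin{thm}\label{eff}
The doctrine $\Sub$ is equivalent to $\widehat\Psi$.
\end{thm}

\begin{proof}
Read the definition of $\widehat\Psi$ through Proposition~\ref{psi}. An
equivalence relation on $A$ is a predicate
$\rho(a,a')\le E_A(a)\wedge E_A(a')$ which satisfies
$E_A(a)\le\rho(a,a)$ and is symmetric and transitive in $\K$. (In the
last two conditions, the conjuncts $E_A$ added by reindexing follow
from the premises.) Hence $(A,\rho)$ is an object of $\Eff$, and
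\[\rho(a,a)\equiv E_A(a).\]
In the same way, its descent data are exactly the subobjects described
in (b).

A compatible function between two such objects is tracked, as one sees
by putting $a'=a$. So the arrows $(A,\rho)\to(B,\sigma)$ of $\Q_\Psi$
are the compatible functions, with $[f]=[g]$ when
$E_A(a)\le\sigma(fa,ga)$. This condition is equivalent to
$G_f\equiv G_g$: use symmetry and transitivity in one direction, and
substitute $ga$ for the second variable in the other. Thus
$[f]\mapsto G_f$ is a faithful functor $\Q_\Psi\to\Eff$. By
\eqref{graph} and (b), pullback along $G_f$ is reindexing along $f$.

\emph{The functor is full.} Let $F\colon(A,\rho)\to(B,\sigma)$ be a
functional relation. Being strict, it lies in $\Psi(A\times B)$. Being
total, it satisfies the hypothesis of Lemma~\ref{rc}. So there is an
$f$ with $E_A(a)\le F(a,fa)$. As $F$ is extensional and single-valued,
\[\rho(a,a')\le F(a,fa)\wedge F(a,fa')\le\sigma(fa,fa')
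\quad\text{and}\quad
F(a,b)\equiv E_A(a)\wedge\sigma(fa,b).\]
Hence $f$ is compatible and $F\equiv G_f$.

\emph{The functor is essentially surjective.} Given $(X,\sigma)$ in
$\Eff$, use Lemma~\ref{labels}(i) to write $\sigma(x,x)=\lab u(x)$ with
$u\colon A\to X$. Put
\[\rho(a,a'):=E_A(a)\wedge E_A(a')\wedge\sigma(ua,ua').\]
Since $|a|\in\sigma(ua,ua)$, the pair $(A,\rho)$ is an object of
$\Q_\Psi$. The function $u$ is compatible, with graph
$E_A(a)\wedge\sigma(ua,x)$. The converse of this graph is again strict
and extensional, and it is single-valued by the definition of $\rho$.
It is also total: any $n\in\sigma(x,x)$ is the label of some $a$ with
$ua=x$, and then $\pair{n,n}\in E_A(a)\wedge\sigma(ua,x)$. A functional
relation whose converse is functional has that converse as its inverse,
so $(A,\rho)\cong(X,\sigma)$.
\end{proof}

Both equivalences take $(A,\delta_A)$ to the partitioned assembly $A$,
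and an arrow of $\PAsm$ to itself.

\begin{rem}
The use of choice in Lemma~\ref{labels} cannot be avoided if $J$ is to
be full. Given a surjection $v\colon B\to X$, label every element of
$B$ and $X$ by $0$. A preimage of the evident isomorphism
$J(X,=)\to J(B,\ker v)$ is represented by a section of $v$. For the
situation in an intuitionistic metatheory see \cite{MST}.
\end{rem}

\section{Church's Thesis with a parameter}\label{church}

Let $T\colon\NN^3\to\NN$ and $U\colon\NN\to\NN$ be Kleene's primitive
recursive functions. Thus $\varphi_e(x)=n$ if and only if $T(e,x,y)=1$
and $U(y)=n$ for some $y$. For a formula $R(x,n)$, which may have
further variables, put
\[\Rec(R):=\exists e\,\forall x\,\exists y\,
\bigl(T(e,x,y)=1\wedge R(x,U(y))\bigr),\]
where $e,x,y,n$ have sort $\NN$. In a completion, $\NN$, $T$ and $U$
stand for $(\NN,\delta_\NN)$, $[T]$ and $[U]$. A \dfn{weak evaluation}
is an arrow $\ev\colon W\times A\to B$ such that every
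$h\colon Z\times A\to B$ equals $\ev\circ(k\times\id_A)$ for some
$k\colon Z\to W$. The following principles are those of \cite{MPR}.

\begin{defi}
A doctrine satisfies
\begin{enumerate}
\item $\TCT$ if $\vdash\forall w\,\Rec(n=\ev(w,x))$ for every weak
evaluation $\ev\colon W\times\NN\to\NN$;
\item $\CT$ if $\forall x\,\exists n\,R(x,n)\vdash\Rec(R)$ for every
$R$ over $\NN\times\NN$;
\item the \dfn{Axiom of Choice on $A$} if
$\forall a\,\exists b\,R(a,b)\vdash\exists w\,\forall a\,R(a,\ev(w,a))$
for every object $B$, every $R$ over $A\times B$ and every weak
evaluation $\ev\colon W\times A\to B$.
\end{enumerate}
The \dfn{Axiom of Unique Choice} has $\exists!b$ in place of
$\exists b$.
\end{defi}

\begin{lem}\label{smn}
Let $h\colon Z\times\NN\to\NN$ be any arrow of $\PAsm$. In every
first-order doctrine on $\PAsm$ one has
$\vdash\forall z\,\Rec(n=h(z,x))$.
\end{lem}

\begin{proof}
Let $t$ track $h$, so that $h(z,x)=\varphi_t(\pair{|z|,x})$. By the
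$s$-$m$-$n$ theorem, an index $c(z)$ of the total function $h(z,-)$ can
be computed from $|z|$. The least $y$ with $T(c(z),x,y)=1$ therefore
exists, and it can be found by search from $|z|$ and $x$. Call it
$m(z,x)$. So $c\colon Z\to\NN$ and $m\colon Z\times\NN\to\NN$ are
arrows of $\PAsm$, and
\[T(c(z),x,m(z,x))=1,\qquad U(m(z,x))=h(z,x).\]
These are equalities of arrows in the base, so they are provable in the
doctrine by reflexivity. Take $c(z)$ as the witness for $e$ and
$m(z,x)$ as the witness for $y$.
\end{proof}

\begin{thm}\label{tct}
For every first-order doctrine $P$ on $\PAsm$, both $P$ and
$\widehat P$ satisfy $\TCT$. In particular $\PG$, $\Psi$, $\Sts$ and
$\Sub$ satisfy it.
\end{thm}

\begin{proof}
For $P$, apply Lemma~\ref{smn} to $h=\ev$. In $\Q_P$, a weak evaluation
$(W,\theta)\times(\NN,\delta_\NN)\to(\NN,\delta_\NN)$ is represented by
some arrow $h\colon W\times\NN\to\NN$ of $\PAsm$. By Lemma~\ref{logic},
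the sentence to be proved is the one in Lemma~\ref{smn} for this $h$.
The last claim follows from Theorems~\ref{asm} and~\ref{eff}.
\end{proof}

\begin{thm}\label{ct}
\textup{(i)} The doctrines $\Psi$ and $\Sub$ satisfy $\CT$, and the
Axiom of Choice on every partitioned assembly.

\noindent\textup{(ii)} The doctrines $\PG$ and $\Sts$ satisfy neither
$\CT$ nor the Axiom of Unique Choice on $\NN$.
\end{thm}

\begin{proof}
(i) Let $R\in\Psi(A\times B)$, and let $H$ be the sentence
$\forall a\,\exists b\,R(a,b)$. As a variation, $H$ is represented by
an arrow $Z\to1$, so $H=\exists z\,\top$ with $z$ of sort $Z$. Hence a
sentence follows from $H$ exactly when it holds in the context $z:Z$.
In particular $\exists b\,R(a,b)$ holds in the context $z:Z,\ a:A$.
Lemma~\ref{rc} then gives an arrow $h\colon Z\times A\to B$ with
\begin{equation}\label{witness}
\vdash R(a,h(z,a)).
\end{equation}
If $A=B=\NN$, then \eqref{witness} and Lemma~\ref{smn} give $\Rec(R)$
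in the context $z:Z$. So $H\vdash\Rec(R)$, which is $\CT$. In general,
write $h(z,a)=\ev(kz,a)$. Then \eqref{witness} gives
$\exists w\,\forall a\,R(a,\ev(w,a))$ in the context $z:Z$, with
witness $kz$. This proves the Axiom of Choice on $A$.

Now let $R$ be a descent datum on $(A,\delta_A)\times(B,\sigma)$, and
take $Z$ and $h$ as above. Then $h$ represents an arrow
$(Z,\delta_Z)\times(A,\delta_A)\to(B,\sigma)$. By Lemma~\ref{logic},
the equality $H=\exists z\,\top$, the sequent \eqref{witness} and the
conclusion of Lemma~\ref{smn} hold in $\widehat\Psi$ as well. So the
same two deductions apply there, with $\ev$ and $k$ taken in $\Q_\Psi$.
Theorem~\ref{eff} gives the claim for $\Sub$.

(ii) Both doctrines have the ordinary logic of subsets. Let $R$ be the
graph of a non-recursive function $g\colon\N\to\N$. Then
$\forall x\,\exists!n\,R(x,n)$ is true and $\Rec(R)$ is false, so $\CT$
fails. Unique choice would give a $w$ with $\ev(w,-)=g$, contrary to
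Theorem~\ref{tct}.
\end{proof}

\begin{rem}
The arrows $c$ and $m$ play the part of the Skolem arrows in
\cite[Lemmas~4.6 and~4.7]{MPR}. The first of those lemmas asks for an
arrow which, from arbitrary $w$, $e$ and $x$, returns a $y$ with
$T(e,x,y)=1$ and $U(y)=\ev(w,x)$ whenever there is one. As stated this
is too strong: with $w$ naming the zero function, such an arrow would
decide whether $\varphi_e(x)=0$. Fixing $e=c(z)$ before searching for
$y$ avoids the problem, and the results (1)--(4) are unaffected.
\end{rem}

\section{Kleene's clauses in $\Psi$}\label{kleene}

Let $\psi$ be a formula of arithmetic with free variables among
$\vec x=x_1,\dots,x_k$. Write $r_\psi(\vec x)$ for the set of its
realizers in the sense of \cite{Kle}. By Lemma~\ref{logic} and
Theorem~\ref{eff}, $\psi$ has the same interpretation in $\Psi(\NN^k)$
and in $\Sub(\NN^k)$.

\begin{prop}
That interpretation is $E_{\NN^k}\wedge r_\psi$. In particular, a
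sentence of arithmetic holds in $\Psi$, or in $\Sub$, if and only if it
is realizable.
\end{prop}

\begin{proof}
We use induction on $\psi$. An equation is interpreted by the predicate
which is $E_{\NN^k}(\vec x)$ on its solutions and empty elsewhere. This
is equivalent to $E_{\NN^k}\wedge r_\psi$, because a false equation has
no realizer and a realizer of a true one can be computed from $\vec x$.
Up to $\equiv$, Kleene's clauses for the connectives are the operations
of $\K$. Since $E_\NN(y)=\{y\}$, his clauses for the quantifiers are
\[r_{\exists y\,\psi}\equiv\exists y\,(E_\NN(y)\wedge r_\psi),\qquad
r_{\forall y\,\psi}\equiv\forall y\,(E_\NN(y)\Rightarrow r_\psi).\]
After taking the meet with $E_{\NN^k}$, these become the operations of
Proposition~\ref{psi}. Finally, for $k=0$ a predicate is the top
element exactly when it is non-empty.
\end{proof}

\section{Conclusion}

Both completion theorems rest on Lemma~\ref{labels}, and both forms of
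Church's Thesis rest on Lemma~\ref{smn}. The proofs also sharpen the
explanation offered in \cite{MPR}. The principle $\TCT$ comes from the
base $\PAsm$, whichever first-order logic is placed on it. The doctrine
matters only for passing from a total relation to a family of
functions, which is possible in $\Psi$ and impossible in $\PG$.

\end{document}
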